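\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Haus}{\mathcal H}
\newcommand{\M}{\mathbf M}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\dist}{dist}

\title{Plateau's problem in arbitrary covering spaces: existence and finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a smooth link in $\R^3$. In Brakke's model of soap films, each covering space of $\R^3\setminus\Gamma$ poses a Plateau problem, namely to find a fundamental domain of least perimeter. Solutions are known to exist in finite covers (Brakke) and in normal covers (Tissot). We prove that they exist in every cover. We also prove that the covers of a given link pose only finitely many different problems, so that the least area is attained over any family of covers. Finally, we determine when infinite covers are needed. A knot type has a smooth representative with a film that arises from no finite cover if and only if it is a satellite. If only normal covers are allowed, every non-trivial knot type has a representative for which the least area requires infinite degree.
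\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\R^3$ be a smooth link, let $M=\R^3\setminus\Gamma$ and let $G=\pi_1(M)$. Brakke \cite{Bra} proposed to find soap films on $\Gamma$ by minimising the perimeter of a fundamental domain in a covering space of $M$ and projecting its boundary to $M$. He solved this problem in covers of finite degree. The resulting sets are \textbf{$(\M,0,\infty)$-minimal} in the sense of Almgren \cite{Alm}: no Lipschitz deformation inside a ball at positive distance from $\Gamma$ reduces their area. Recently Tissot \cite{Tis} solved the problem in normal covers of any degree, and showed that the area can also be minimised over suitable families of normal covers. He left open what happens in non-normal covers, and whether the least area is attained at finite degree. We answer both questions.

By a \textbf{cover} we mean a covering map $p:Y\to M$ with non-empty countable fibres and the pullback metric. It need not be normal, finite or connected. The connected cover associated with $H\le G$ is $\widetilde M(H)$. A \textbf{fundamental domain} is a measurable set $D\subset Y$ which meets almost every fibre exactly once. If $D$ has finite perimeter $P(D)$, its \textbf{projected boundary} $\Sigma(D)$ is the closure of $p(\partial^*D)$ in $M$.

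A relatively closed set $\Sigma\subset M$ \textbf{spans in $Y$} if $p$ has a continuous section over $M\setminus\Sigma$. The \textbf{avoiding groups} of $\Sigma$ are the images in $G$ of the fundamental groups of the components of $M\setminus\Sigma$; they are defined up to conjugacy. We write $A\prec Y$ if the subgroup $A$ fixes a point of the fibre of $Y$. Thus $\Sigma$ spans in $Y$ exactly when $A\prec Y$ for all its avoiding groups $A$. For $Y=\widetilde M(H)$ this says that they are conjugate into $H$, which for normal $H$ is the spanning condition of \cite{Tis}. Let $a(Y)$ be the infimum of the areas of the sets spanning in $Y$, and let $a(H)=a(\widetilde M(H))$. A \textbf{film} of $Y$ is a spanning set of area $a(Y)$ which is \textbf{reduced}, that is, equal to the support of its area measure in $M$.

\begin{theorem}\label{thm:existence}
Every cover $Y$ of $M$ contains a fundamental domain of least perimeter, and this perimeter is $2a(Y)$. The projected boundaries of the minimisers are exactly the films of $Y$; in particular they minimise area among all closed spanning sets. Unless $Y$ has a component of degree one, they have positive area and their closures are $(\M,0,\infty)$-minimal with respect to $\Gamma$.
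\end{theorem}

This removes the normality hypothesis from \cite[Theorem 1.1]{Tis}. We deduce it from the following finiteness theorem, which is the main result of the paper.

\begin{theorem}\label{thm:finite}
There is a finite collection $\A$ of finitely generated subgroups of $G$, depending only on $\Gamma$, such that every avoiding group of every film of every cover is conjugate to a member of $\A$.
\end{theorem}

\begin{corollary}\label{cor:types}
The set of films of $Y$ depends only on the \textbf{type} $\{A\in\A:A\prec Y\}$. Hence $a(Y)$ takes finitely many values, and every non-empty family of covers contains one which minimises $a$. Every $H\le G$ has a finitely generated subgroup $H_0$ such that $\widetilde M(H)$ and $\widetilde M(H_0)$ have the same type.
\end{corollary}

This contains \cite[Theorem 1.2]{Tis}, whose proof needs a family of normal subgroups that is closed under a suitable convergence. It is tempting to conclude that infinite covers produce no new films. Every knot is an unknot, a torus knot, a hyperbolic knot or a satellite, so the next result decides for which knot types this is true.

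\begin{theorem}\label{thm:degree}
\begin{enumerate}
\item[(i)] Let $\Gamma$ be an unknot, a torus knot or a hyperbolic link. For every $H\le G$ there is a subgroup $H'$ of finite index such that $\widetilde M(H)$ and $\widetilde M(H')$ have the same films.
\item[(ii)] Every satellite knot type contains a smooth knot with a film, in some $\widetilde M(H)$, which is not a film of any cover of finite degree.
\end{enumerate}
\end{theorem}

The subgroup $H'$ in (i) cannot always be chosen normal, even when $H$ is.

\begin{theorem}\label{thm:normal}
Let $0<\e<1$. Every non-trivial knot type contains a smooth knot for which $a(N)<\e$ for some proper normal subgroup $N$, while $a(N')\ge1$ for every proper normal subgroup $N'$ of finite index. In particular, the least area over all non-trivial normal covers is attained only at infinite degree.
\end{theorem}

\subsection{Unresolved questions}
Our proofs use the smoothness of $\Gamma$, whereas the existence results of \cite{Tis} also hold for $C^1$ links. We do not treat $C^1$ links, wire frames with vertices, or higher dimensions. The proof of Theorem \ref{thm:finite} uses compactness and gives no explicit bound on the size of $\A$.

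\subsection{Examples}

\subsubsection{Conjugates can escape}\label{ex:escape}
For two unlinked circles, $G$ is free on generators $s,t$. Let $H=\langle s^nts^{-n}:n\ge0\rangle$. The conjugates $s^{-j}Hs^j$ increase to the normal closure of $t$, which is not conjugate into $H$. A piece of a fundamental domain which drifts along the fibres of $\widetilde M(H)$ may therefore converge in a different cover. This is the difficulty that normality removes.

\subsubsection{Cyclic covers of a knot}
Fix finite generating sets of the members of $\A$. Once $q$ exceeds the absolute linking numbers of these generators with $\Gamma$, the $q$-fold and the infinite cyclic cover have the same type, and so the same films. Brakke's non-smooth spiral, discussed in \cite[Section 1.2.3]{Tis}, appears to have a different film in each cyclic cover. No smooth knot behaves in this way.

\subsubsection{Fully spanning covers}
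The question about finite degree in \cite{Tis} has two readings. The abstract of that paper minimises over all proper normal subgroups, and Theorem \ref{thm:normal} then gives a negative answer. Its Theorem 1.2 minimises over the normal $H$ whose image in $H_1(M)$ contains no meridian class, and then the answer is positive for an elementary reason. The finitely many meridian classes survive in the finitely generated abelian group $G/H[G,G]$, hence in a finite quotient $G/H'$ of it, and $a(H')\le a(H)$.

\subsection{Comparison with the literature and main ideas}
Besides \cite{Bra,Tis}, finite covers of $M$ are studied in \cite{ABP,BPP}, and least-perimeter fundamental domains over a compact base in \cite{Cho,CN}. In the homotopic Plateau problem of Harrison--Pugh \cite{HP} and De Lellis--Ghiraldin--Maggi \cite{DGM}, the film must meet every loop in a given class. That condition tests loops one at a time, whereas spanning in a non-normal cover requires a whole group of loops to be conjugated into $H$ simultaneously. Our results apply to their problem as well.

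\begin{corollary}\label{cor:HP}
Let $\mathcal C\subset G\setminus\{1\}$ be invariant under conjugation. Among the relatively closed sets meeting every loop in $\mathcal C$, the reduced sets of least area are the films of a certain cover. Hence only finitely many sets of solutions occur as $\mathcal C$ varies.
\end{corollary}

To prove Theorem \ref{thm:existence} we let a minimising sequence converge in a larger cover, as Example \ref{ex:escape} suggests. The limit can be brought back to $Y$ if its avoiding groups are finitely generated. This is a question about the film near $\Gamma$. David \cite{Dav} describes sliding minimal sets near certain boundary cones, and De Lellis and Glaudo \cite{DG} classify the minimal cones which contain the whole boundary line. These results do not give the local topology in general, and we use neither. Instead we bound directly how far a path in the complement of a film can wind around $\Gamma$.

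Such a path could wind slowly through many scales. We exclude this with a logarithmic epiperimetric inequality. The use of the \L ojasiewicz inequality for such purposes goes back to Simon \cite{Sim}, and our inequality is modelled on those of Engelstein--Spolaor--Velichkov \cite{EnSV} and Edelen--Spolaor--Velichkov \cite{EdSV}. Here it holds for all nets of bounded length, and the competitor does not cross $\Gamma$. The path could also follow a long thin channel coiled around $\Gamma$. We exclude this with a Liouville theorem.

\subsection{Outline}
Section \ref{sec:prelim} collects background, and Section \ref{sec:local} introduces local minimisers. Section \ref{sec:epi} proves the epiperimetric inequality and Section \ref{sec:cells} the winding bound. The results above are proved in Section \ref{sec:main}. The appendix contains the group theory needed for Theorem \ref{thm:degree}(i).

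\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, and $|\cdot|$ for volume. Let $L$ be the vertical axis and $(\rho,\theta,z)$ cylindrical coordinates. The \textbf{turning} of a path $\alpha$ in $\R^3\setminus L$ is $\int_\alpha d\theta$. The universal cover of $\R^3\setminus L$ is $\widetilde X=\{\rho>0,\ \theta\in\R,\ z\in\R\}$, with deck transformation $\tau:\theta\mapsto\theta+2\pi$.

\subsection{Setup}
Let $\gamma$ parametrise a component of $\Gamma$ by arclength, with a smooth orthonormal normal frame $N_1,N_2$. A \textbf{chart} is a map $\Psi:B_{10}\to\R^3$ of the form
\[
\Psi(\rho,\theta,z)=\big(\gamma+\rho\cos\theta\,N_1+\rho\sin\theta\,N_2\big)(z_0+z).
\]
In proving Theorem \ref{thm:finite} we may dilate $\Gamma$. So we assume that its $20$-neighbourhood is tubular, and that every chart is $2$-bi-Lipschitz and pulls back the Euclidean metric with error at most $\rho/100$.

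\subsection{Relevant geometric measure theory}\label{sub:gmt}
A \textbf{Caccioppoli partition} of a ball $B$ is a countable partition $\{E_i\}$, up to null sets, with $\sum_iP(E_i;B)<\infty$. Then $\Haus^2$-almost every point of $B\cap\bigcup_i\partial^*E_i$ lies in exactly two reduced boundaries. A sequence of such partitions with bounded total perimeter, each listed by decreasing volume, subconverges term by term in $L^1$ to a Caccioppoli partition. An open set whose boundary has locally finite area has locally finite perimeter. See \cite[Theorems 4.17, 4.19 and Proposition 3.62]{AFP}.

From \cite{All} we use the following facts on stationary rectifiable $2$-varifolds of multiplicity at least one in an open set. A ball of radius $r$ in that set, centred on the support, has mass at least $\pi r^2$. Under local mass bounds the class is compact, and supports converge locally in Hausdorff distance. The convergence is smooth wherever the limit is a smooth surface of multiplicity one.

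By \cite{Alm,Tay}, an $(\M,0,\infty)$-minimal set is rectifiable and stationary away from its boundary. Near each interior point it is the image, under a $C^1$ diffeomorphism, of a plane, of three half-planes meeting at $120^\circ$, or of the tetrahedral cone. In the first case the point is \textbf{regular}, the set is a smooth minimal surface there, and $\nu$ denotes its unit normal.

\subsection{The \L ojasiewicz inequality}

\begin{lemma}\label{lem:loj}
Let $f$ be a continuous subanalytic function on a compact box $Q\subset\R^n$, and let $\eta>0$. There are a finite set $\V\subset\R$, $\beta\in(1,2)$ and $C$ such that for each $q\in Q$ some $q'\in Q$ satisfies
\[
|q-q'|^2\le\eta\,(f(q)-f(q')),\qquad \dist(f(q'),\V)^\beta\le C\,(f(q)-f(q')).
\]
\end{lemma}

\begin{proof}
Extend $f$ by $+\infty$. By \cite[Theorem 3.1]{BDL}, each $q_0\in Q$ has a neighbourhood in which $|f(q')-f(q_0)|^{\vartheta}\le C|\xi|$ for all limiting subgradients $\xi$ of $f$ at $q'$, with some $\vartheta<1$. (The theorem treats critical $q_0$; near other points the subgradients are bounded away from zero.) Finitely many such neighbourhoods cover $Q$, so $\dist(f(q'),\V)^{\beta}\le C|\xi|^2$ on $Q$ for suitable $\V$ and $\beta$. Now let $q'$ minimise $f+\eta^{-1}|\cdot-q|^2$. The first inequality is immediate. The second follows from it because $2\eta^{-1}(q-q')$ is a subgradient at $q'$.
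\end{proof}

\subsection{Fundamental domains and spanning sets}
The next lemma extends results of \cite[Sections 3 and 5]{Tis} to arbitrary covers.

\begin{lemma}\label{lem:dict}
\begin{enumerate}
\item[(i)] If $D$ is a fundamental domain of finite perimeter, then $P(D)=2\Haus^2(p(\partial^*D))$ and $\Sigma(D)$ spans in $Y$.
\item[(ii)] If $\Sigma$ has finite area and spans in $Y$, there is a fundamental domain $D$ with $p(\partial^*D)\subset\Sigma$ and $P(D)\le2\Haus^2(\Sigma)$.
\item[(iii)] If $Y$ has a fundamental domain of least perimeter, this perimeter is $2a(Y)$, and the films of $Y$ are the projected boundaries of the minimisers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde B_i$ be the sheets over a ball $B\subset M$. The sets $E_i=p(D\cap\widetilde B_i)$ form a partition of $B$ of total perimeter $P(D;p^{-1}(B))$, which gives the formula in (i). If $B$ misses $\Sigma(D)$, one $E_i$ has full measure. Hence over $M\setminus\Sigma(D)$ the set $D$ agrees almost everywhere with the image of a continuous section.

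For (ii), let $D$ be the image of a section over $M\setminus\Sigma$. The $E_i$ are then disjoint open sets with $B\cap\partial E_i\subset\Sigma$, and no point lies in three of their reduced boundaries.

For (iii), let $D$ be a minimiser and $J=p(\partial^*D)$. Compactly supported flows of $M$ lift to $Y$ and preserve the class of fundamental domains, so $J$ is stationary by (i). The support of its area measure is $\Sigma(D)$. The lower mass bound holds at every point of the support, so $\Haus^2(\Sigma(D)\setminus J)=0$. By (i) and (ii), $\Sigma(D)$ is a film and $P(D)=2a(Y)$. Conversely, (ii) turns any film $\Sigma$ into a minimiser $D'$ such that $p(\partial^*D')$ has full area in $\Sigma$. As $\Sigma$ is reduced, $\Sigma=\Sigma(D')$.
\end{proof}

A loop missing a cone over $\Gamma$ can be pushed radially onto a large sphere. So the cone has trivial avoiding groups, and $a(Y)$ is bounded independently of $Y$.

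\section{Local minimisers}\label{sec:local}

Let $\Omega\subset\R^3$ be open and let $\Psi:\Omega\to\R^3$ be a smooth $2$-bi-Lipschitz embedding. We consider relatively closed sets $\Sigma\subset\Omega\setminus L$, and tacitly discard points of $L$ when constructing them. A path is \textbf{$\Sigma$-free} if it lies in $\Omega\setminus(L\cup\Sigma)$. The components of this open set are the \textbf{cells} of $\Sigma$. A cell has \textbf{period} $k\ge1$ if the turnings of its loops form the group $2\pi k\Z$, and period $\infty$ if they all vanish.

\begin{definition}
Let $Z\subset\Omega$ be compact. A relatively closed $\Sigma'\subset\Omega\setminus L$ is a \textbf{competitor} for $\Sigma$ in $Z$ if $\Sigma'\setminus Z=\Sigma\setminus Z$ and
\begin{enumerate}
\item[(C1)] each $\Sigma'$-free path with ends outside $Z$ has the same ends and turning as a $\Sigma$-free path;
\item[(C2)] each $\Sigma'$-free loop has the same turning as a $\Sigma$-free loop.
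\end{enumerate}
A reduced set $\Sigma$ of locally finite area in $\Omega$ is a \textbf{local minimiser} if $\Haus^2(\Psi(\Sigma\cap Z))\le\Haus^2(\Psi(\Sigma'\cap Z))$ for all such $Z$ and $\Sigma'$. It is \textbf{entire} if $\Omega=\R^3$ and $\Psi$ is the identity.
\end{definition}

Subdividing paths shows that local minimisers restrict to local minimisers in open subsets. If $\Omega$ is simply connected and misses $L$, the conditions only say that points outside $Z$ which $\Sigma$ separates remain separated. These are the competitors introduced by Bonnet \cite{Bon}, and we use them in any ball contained in $M$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] A film is a local minimiser in each chart and in each ball contained in $M$.
\item[(ii)] A local minimiser satisfies $\Haus^2(\Sigma\cap B(x,r))\le Cr^2$ whenever $\overline{B(x,r)}\subset\Omega$.
\item[(iii)] The area of $\Psi(\Sigma)$ is not reduced by Lipschitz deformations in balls $B\Subset\Psi(\Omega\setminus L)$.
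\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a section over the complement of the film, and continue it from outside $Z$ along $\Sigma'$-free paths. Ends and turning determine a homotopy class in $\Omega\setminus L$, so by (C1) the continuation is single valued and agrees with the old section outside $Z$. Over a cell of $\Sigma'$ contained in $Z$ there is a section by (C2), applied to a generator of its cyclic group of turnings. So the modified set still spans.

(ii) Replace $\Sigma$ in the closed ball by the boundary sphere and the part of $\{\theta=0\}$ inside it.

(iii) Let $\varphi$ be Lipschitz, equal to the identity outside $B$, with $\varphi(B)\subset B$. We may work in a slightly larger ball $B'$, with $\Psi$ the identity. For a component $U$ of $B'\setminus\Sigma$, the degree $\deg(\varphi,U,y)$ is locally constant in $y\in B'\setminus\varphi(\Sigma)$ and equals $1_U(y)$ outside $\overline B$. Hence $\varphi(\Sigma)$ is a competitor.
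\end{proof}

In particular the results of Section \ref{sub:gmt} apply away from $L$. The lower mass bound and the bound on $a(Y)$ show that all films lie in a fixed ball.

\begin{proposition}\label{prop:compact}
Let $\Omega$ be a ball or $\R^3$. Let $\Sigma_j$ be local minimisers for $(\Omega_j,\Psi_j)$, where $\Omega_j$ eventually contains each compact subset of $\Omega$ and $\Psi_j\to\mathrm{id}$ smoothly on such sets. A subsequence converges to a local minimiser $\Sigma$ for $(\Omega,\mathrm{id})$. The area measures converge in $\Omega$, and in $\Omega\setminus L$ the convergence holds as varifolds and locally in Hausdorff distance.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(ii), the area measures subconverge to a measure $\mu$ with $\mu(L)=0$. In $\Omega\setminus L$ it is the weight of a limit varifold of multiplicity at least one, whose support $\Sigma$ is the local Hausdorff limit. Let $\Sigma'$ be a competitor for $\Sigma$ in $Z$, of locally finite area. Choose a closed ball $Z'\subset\Omega$ with $Z$ in its interior and $\mu(\partial Z')=0$. It suffices to prove $\mu(Z')\le\Haus^2(\Sigma'\cap Z')$, since the case $\Sigma'=\Sigma$ then shows that the multiplicity is one.

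Choose $\theta_0$ so that $F=\partial Z'\cup(Z'\cap\{\theta=\theta_0\})$ meets $\Sigma'$ in zero area, and set
\[
N=\{y\in F:\dist(y,\Sigma'\cup L)\le\delta\},\qquad \Sigma_j'=(\Sigma_j\setminus Z')\cup(\Sigma'\cap Z')\cup N.
\]
Cover the closure of $F\setminus N$ by finitely many balls compactly contained in $\Omega\setminus(L\cup\Sigma')$. Call those meeting $\partial Z'$ outer, and take them so small that their closures miss $Z$.

The turnings of the $\Sigma'$-free loops at a given centre form a cyclic group. Those of the $\Sigma'$-free paths to another centre, if there are any, form a coset of it. So concatenations of finitely many $\Sigma$-free paths witness (C1) for all paths between outer centres, and (C2) for all loops through centres. For large $j$ these paths and the outer balls miss $\Sigma_j$. Then $\Sigma_j'$ is relatively closed and is a competitor for $\Sigma_j$ in $Z'$. Indeed, a $\Sigma_j'$-free path with ends outside $Z'$ splits into finitely many pieces, each of which is $\Sigma_j$-free or lies in $Z'$ with ends in outer balls. This also covers loops not contained in $Z'$, and a loop in $Z'$ with non-zero turning crosses $F\setminus N$.

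Hence $\mu(Z')\le\Haus^2(\Sigma'\cap Z')+\Haus^2(N)$. Let $\delta\to0$.
\end{proof}

The next interior estimate is of a known kind; compare \cite{DS,LT}. The proof is the usual infiltration argument, as in \cite{Leo}.

\begin{lemma}\label{lem:ball}
There is $c>0$ with the following property. If $\Sigma$ is a local minimiser, $B(y,r)\subset\Omega\setminus L$ and $y\notin\Sigma$, then the component of $y$ in $B(y,r)\setminus\Sigma$ contains a ball of radius $cr$.
\end{lemma}

\begin{proof}
We may assume that $\Psi$ is the identity and $\Omega=B(y,r)=B_1$. Suppose that the cell of $\Sigma_j$ containing $0$ contains no ball of radius $1/j$, and let $\Sigma_j\to\Sigma$. By Taylor's theorem, at most four cells of $\Sigma$ meet some ball $B_s$. Fix a closed ball in each, and let $R_j$ be the union of the cells of $\Sigma_j$ containing none of these balls. Then $0\in R_j$ for large $j$. Each point of $B_s\setminus\Sigma$ is eventually outside $R_j$, so $|R_j\cap B_s|\to0$.

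Fix a large $j$ and let $v(t)=|R_j\cap B_t|>0$. One of the at most four other cells, say $U$, borders $R_j$ in $B_t$ along a set of regular points of area at least $P(R_j;B_t)/4$. Deleting these points from $\Sigma_j$ and adding $R_j\cap\partial B_t$ gives a competitor. So $P(R_j;B_t)\le4v'(t)$ for almost every $t$, and the isoperimetric inequality gives $v^{2/3}\le5v'$. Thus $v(s)\ge(s/15)^3$, a contradiction.
\end{proof}

\section{An epiperimetric inequality}\label{sec:epi}

Let $S=\partial B_1\setminus L$ be the unit sphere without its poles. A \textbf{net} is a relatively closed, locally finite graph $K\subset S$ with piecewise $C^1$ edges and finite length $\ell(K)$. It is \textbf{finite} if it becomes a finite graph when the poles are added. A \textbf{face} is a component of $S\setminus K$; it is \textbf{essential} if it contains a loop of non-zero turning. A \textbf{filling} of $K$ is a relatively closed set $F\subset\overline B_1\setminus L$ containing $K$ such that
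\begin{enumerate}
\item[(F1)] each path in $\overline B_1\setminus(L\cup F)$ with ends on $S$ has the same ends and turning as a path in $S\setminus K$;
\item[(F2)] each loop in $\overline B_1\setminus(L\cup F)$ has the same turning as a loop in $S\setminus K$.
\end{enumerate}
Set $\delta(K)=\ell(K)-2\inf_F\Haus^2(F)$. The cone over $K$ is a filling, so $\delta(K)\ge0$.

\begin{proposition}\label{prop:epi}
For each $\ell_0\ge1$ there are a finite set $\V\subset\R$, $\beta\in(1,2)$ and $C$ such that every net with $\ell(K)<\ell_0$ satisfies $\dist(\ell(K),\V)^\beta\le C\delta(K)$.
\end{proposition}

\begin{proof}
\textit{Step 1:} We may assume that $K$ is finite. Choose small polar caps whose boundaries meet $K$ finitely often. In each cap replace $K$ by the boundary circle and one radius. A filling of the new net, together with the closed caps, is a filling of $K$. The errors in length and area tend to zero with the caps.

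\textit{Step 2:} We may assume that the number of edges is bounded in terms of $\ell_0$. Regard the poles as vertices. Discard the other vertices of degree zero or two, keeping one on each circle component. We apply the following moves $K\mapsto K'$ for as long as possible; each reduces the number of edges. To each move we attach a set $V$.
\begin{enumerate}
\item[(a)] Delete an edge with a non-polar end of degree one. Here $V=\emptyset$.
\item[(b)] If a component of the graph has length $l\in(0,\frac1{100}]$, let $V$ be the complement of its largest complementary region, and delete all edges in $V$. Here $\Haus^2(V)\le\pi l^2$.
\item[(c)] If an inessential face $V$ of area at most $2\pi$ is separated from the other faces by at most $12$ edges, of total length $l\le\frac1{100}$, delete the longest of them. Here $\Haus^2(V)\le l^2$ by the isoperimetric inequality.
\end{enumerate}
In each case $\Haus^2(V)\le\frac14(\ell(K)-\ell(K'))$. A path in $S\setminus K'$ with ends outside $K\cup V$ can be replaced by one in $S\setminus K$ with the same ends and turning, and similarly for loops. In (a) we push it around the free end. In (b) we reroute it through a thin annulus around $V$. In (c), since $V$ is inessential, each excursion into $V$ can be replaced by a path along the other side of the deleted edge. Thus $F'\cup K\cup V$ fills $K$ whenever $F'$ fills $K'$, and
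\[
\delta(K)\ge\delta(K')+\tfrac12\big(\ell(K)-\ell(K')\big).
\]
This inequality persists under iteration. Since $\beta>1$, it is enough to treat a net to which no move applies.

Suppose that such a net has $n$ faces. Its non-polar vertices have degree at least three, except on circle components, so Euler's formula gives at most $3n$ edges. Hence at least $n/2$ faces have at most $12$ edges. At most $200\ell_0$ faces have perimeter above $\frac1{100}$, and at most one has area above $2\pi$. The essential faces are ordered from pole to pole, with a component of $K$ between any two consecutive ones, so there are at most $100\ell_0+1$ of them. As (c) does not apply, $n/2\le300\ell_0+2$.

\textit{Step 3:} We find a shorter net nearby. Let $\eta=1/(100\ell_0)$ and $\ell=\ell(K)$. Subdivide so that each edge $e$ has length $\ell_e\le\eta$; the number of edges stays bounded. The completion $\widehat X$ of $\widetilde X$ is the product of a line and the Euclidean cone over $\R$. It is also the cone over its unit sphere $\widehat S$. By \cite[Theorem II.3.14]{BH}, $\widehat X$ is CAT(0) and $\widehat S$ is CAT(1). In colatitude and longitude, distance in $\widehat S$ is given by
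\begin{equation}\label{eq:dist}
\cos d=\cos\phi\cos\phi'+\sin\phi\sin\phi'\cos\min\{|\theta-\theta'|,\pi\}.
\end{equation}

Lift each edge to a constant speed path $\gamma_e:[0,1]\to\widehat S$. Let $q=(q_v)$ list the coordinates of the non-polar vertices, so that $q$ lies in a product $Q$ of copies of $[0,\pi]\times[0,2\pi]$. Each end of $\gamma_e$ is a pole or has the form $\tau^iq_v$. For $q'\in Q$, replace each end $\tau^iq_v$ by $\tau^iq'_v$, join the new ends by a geodesic $\sigma_e^{q'}:[0,1]\to\widehat S$, and let $f(q')$ be the total length. By \eqref{eq:dist}, $f$ is continuous and subanalytic. Only finitely many functions $f$ arise, because the minimum in \eqref{eq:dist} equals $\pi$ once the two exponents $i$ differ by two or more. Apply Lemma \ref{lem:loj}, with $\V,\beta,C$ common to these functions, to obtain $q'$. With $E=\ell-f(q')\ge f(q)-f(q')$ we get
\begin{equation}\label{eq:gain}
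\dist(\ell,\V)^\beta\le CE .
\end{equation}

We claim that
\begin{equation}\label{eq:close}
d_*:=\max_{e,s}d\big(\gamma_e(s),\sigma_e^{q'}(s)\big)\quad\text{satisfies}\quad d_*^2\le8\eta E.
\end{equation}
Let $l$ be the length of $\sigma_e^q$ and $d_0=d(\gamma_e(s),\sigma_e^q(s))$. The point $\gamma_e(s)$ is within $s\ell_e$ and $(1-s)\ell_e$ of the two ends. Comparison with a spherical triangle gives
\[
\sin l\cos d_0\ge\sin((1-s)l)\cos(s\ell_e)+\sin(sl)\cos((1-s)\ell_e)\ge\sin l-\tfrac14\,l\,\ell_e(\ell_e-l).
\]
For the last inequality, note that the middle expression equals $\sin l$ when $\ell_e=l$, and differentiate it in $\ell_e$. Hence $d_0^2\le\ell_e(\ell_e-l)\le\eta(\ell-f(q))$, which is also clear if $l=0$. Next, $|q-q'|\le\frac1{10}$, so all the geodesics involved are shorter than $\pi/2$. Moving one end at a time, comparison gives $d(\sigma_e^q(s),\sigma_e^{q'}(s))\le2|q-q'|$. Together with Lemma \ref{lem:loj}, these bounds prove \eqref{eq:close}.

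\textit{Step 4:} We build a surface of small area. For $u\in[0,1]$, take the point a fraction $u$ along the segment in $\widehat X$ from $\gamma_e(s)$ to $\sigma_e^{q'}(s)$. Its squared distance from the origin is at least $1-ud_*^2$. Let $\gamma_e^u(s)$ be its radial projection to $\widehat S$, which moves in $u$ with speed at most $2d_*$. By convexity of the metric of $\widehat X$, and since $\ell d_*^2\le\frac2{25}E$, the curves $\gamma_e^u$ have total length at most
\[
(\ell-uE)(1+ud_*^2)\le\ell-\tfrac12uE .
\]
The \textbf{track} of $\gamma_e$ is the map $(t,s)\mapsto t\,\gamma_e^{\max\{1-t,0\}}(s)$ from $[0,\infty)\times[0,1]$ to $\widehat X$. Let $F$ be the part in $\overline B_1\setminus L$ of the projections of the tracks to $\R^3$. Then
\[
\Haus^2(F)\le\int_0^1t\Big(\ell-\frac{(1-t)E}2\Big)\sqrt{1+4t^2d_*^2}\,dt\le\frac\ell2-\frac E{12}+\frac{\ell d_*^2}2\le\frac\ell2-\frac E{24}.
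\]
By \eqref{eq:gain}, it remains to show that $F$ is a filling.

\textit{Step 5:} We verify (F1) and (F2). Let $V$ be a face of the preimage of $K$ in $\widehat S\cap\widetilde X$. Consider the edges $\tau^i\gamma_e$ having $V$ on exactly one side. An even number of them meet at each non-polar vertex, and the tracks of the poles lie on the axis. Their tracks therefore form a locally finite mod $2$ cycle in $\widetilde X$, which is a cone outside the unit ball. Since $\widetilde X$ is contractible, every loop has even intersection number with it. Suppose that a path as in (F1) had a lift running from $V$ to a different face. Closing the lift by two radial segments and a path on the sphere of radius $2$ would give a loop with odd intersection number. So the ends of the lift lie in one face, which is (F1).

If $K$ contains an arc joining the poles, the projected track of this arc is a surface bounded by $L$. A loop in $\overline B_1\setminus(L\cup F)$ then has linking number zero with $L$. If there is no such arc, a simple closed curve in $S\setminus K$ separates the poles, and every turning in $2\pi\Z$ occurs in $S\setminus K$. Either way (F2) holds.
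\end{proof}

For $x\in L$, let $\Theta(x,r)=2r^{-2}\Haus^2(\Sigma\cap B(x,r))$.

\begin{proposition}\label{prop:variation}
\begin{enumerate}
\item[(i)] If $\Sigma$ is an entire local minimiser and $x\in L$, then $\Theta(x,\cdot)$ is non-decreasing. If it is constant, then $\nu(y)\perp y-x$ at all regular points $y$.
\item[(ii)] There is $C$ such that every local minimiser in a chart satisfies, for all $x\in L\cap B_1$,
\[
\int_{\Sigma\cap B(x,4)}\frac{|\nu\cdot(y-x)|}{|y-x|^3}\,d\Haus^2\le C.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Translate $x$ to $0$ and define $\omega\in[0,\pi/2]$ by $\sin\omega=|\nu\cdot y|/|y|$. By Taylor's theorem, and Sard's theorem on the regular part and on the triple curves, $K_r=r^{-1}(\Sigma\cap\partial B_r)$ is a net for almost every $r$. Write $\ell(r)=\ell(K_r)$. The coarea formula gives
\begin{equation}\label{eq:mono}
\Theta(r_2)-\Theta(r_1)=2\int_{r_1}^{r_2}(\ell-\Theta)\frac{dr}r+2\int_{\Sigma\cap B_{r_2}\setminus B_{r_1}}\frac{1-\cos\omega}{|y|^2}\,d\Haus^2.
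\end{equation}
If $F$ fills $K_r$, then $(\Sigma\setminus\overline B_r)\cup rF$ is a competitor. In the entire case this gives $\Theta\le\ell$, and (i) follows.

In a chart, $\Theta$ is bounded and areas in $B_r$ are distorted by a factor at most $1+Cr$. So for a suitable constant $C_1$,
\[
h(r):=\ell(r)-\Theta(r)+C_1r\ge\delta(K_r)+r .
\]
Let $\Phi(r)=\Theta(r)+2C_1r$. Then \eqref{eq:mono} holds with $\Phi$ on the left and $h$ in place of $\ell-\Theta$, so $\Phi$ is increasing. Also $|\Phi-\ell|\le Ch$. Where $h\le1$ the length $\ell$ is bounded, and Proposition \ref{prop:epi} gives $\dist(\Phi,\V)^\beta\le Ch$. Where $h>1$ this holds because $\Phi$ is bounded.

Let $\Phi_i=\Phi(2^{2-i})$ and $\Delta_i=\Phi_i-\Phi_{i+1}$ for $i\ge0$. There is a radius in $[2^{1-i},2^{2-i}]$ at which $\dist(\Phi,\V)^\beta\le C\Delta_i$. Hence $\dist(w,\V)^\beta\le C\Delta_i$ for all $w\in[\Phi_{i+1},\Phi_i]$. Applying the Cauchy--Schwarz inequality on dyadic shells, with $\sin^2\omega\le2(1-\cos\omega)$, we obtain
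\[
\int_{\Sigma\cap B_4}\frac{\sin\omega}{|y|^2}\,d\Haus^2\le C\sum_i\frac{\Delta_i}{\sqrt{\Delta_i}}\le C\int_0^{\Phi_0}\dist(w,\V)^{-\beta/2}\,dw .
\]
The right hand side is bounded because $\beta<2$.
\end{proof}

\section{Cells near the boundary}\label{sec:cells}

A \textbf{lifted cell} is a component of the preimage of a cell in $\widetilde X$. A cell of period $k$ has $k$ lifts, which $\tau$ permutes cyclically. The \textbf{level} of a point of $\widetilde X$ is $\lfloor\theta/2\pi\rfloor$. For $x\in L\cap B_1$ and $0<\lambda\le1$, define the non-tangential region
\[
\mathcal N(x,\lambda)=\{y:0<|y-x|\le2,\ \rho(y)\ge\lambda|y-x|\}.
\]

\begin{lemma}\label{lem:count}
There is $N(\lambda)$ such that, for every local minimiser in a chart, at most $N(\lambda)$ lifted cells contain a point of level $0$ over $\mathcal N(x,\lambda)$. Consequently the points over $\mathcal N(x,\lambda)$ of one lift of a cell of period $k$ have at most $N(\lambda)$ levels modulo $k$, with no reduction if $k=\infty$.
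\end{lemma}

\begin{proof}
Translate $x$ to $0$. Choose $\chi\in C_c^\infty(\widetilde X;[0,1])$, supported in $\{|y|<2,\ -2\pi<\theta<4\pi\}$, which equals $1$ where $\rho\ge\lambda/2$, $|y|\le3/2$ and $-\pi\le\theta\le3\pi$. For a lifted cell $W$ and $0<r\le2$, set $v_W(r)=r^{-3}\int_W\chi(y/r)\,dy$. Since $\partial_r(r^{-3}\chi(y/r))=-r^{-4}\operatorname{div}(\chi(y/r)y)$,
\[
|v_W'(r)|\le r^{-4}\int_{\partial^*W}\chi(y/r)\,|\nu\cdot y|\,d\Haus^2 .
\]
Each point lies in at most two reduced boundaries. Summing over $W$ and integrating in $r$, we get $\sum_W\int_0^2|v_W'|\le C$ from Proposition \ref{prop:variation}(ii). As $\sum_Wv_W(2)\le C$, it follows that $\sum_W\sup_rv_W(r)\le C$.

If $W$ contains a point $y$ of level $0$ over $\mathcal N(x,\lambda)$, then Lemma \ref{lem:ball} in $B(y,\lambda|y|/2)$ gives $v_W(|y|)\ge c\lambda^3$. This proves the first claim. The second follows by applying it to the translates $\tau^{-n}W$.
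\end{proof}

The next proposition rules out thin channels along the boundary.

\begin{proposition}\label{prop:liouville}
An entire local minimiser has no cell of infinite period contained in $\{\rho\le2\}$.
\end{proposition}

\begin{proof}
Call such a cell \textbf{thin}, and suppose that $\Sigma$ has a thin cell $W$. Let $W_t=W\cap\{z=t\}$.

\textit{Step 1:} We show that $W$ does not pinch off at both ends. As $W$ has positive perimeter, there are regular points of $\Sigma$ with $W$ on exactly one side. Let $\Delta\subset\{t_1<z<t_2\}$ be an open topological disc of such points. Remove $\Delta$ from $\Sigma$ and add $W_{t_1}\cup W_{t_2}$. A path avoiding the new set can enter or leave $W\cap\{t_1<z<t_2\}$ only through $\Delta$. Since $W$ has infinite period, each such excursion can be replaced by a path along the other side of $\Delta$ with the same turning. So we have a competitor, and
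\begin{equation}\label{eq:hole}
\Haus^2(\Delta)\le\Haus^2(W_{t_1})+\Haus^2(W_{t_2})\le8\pi .
\end{equation}
After a reflection, $\Haus^2(W_t)$ is therefore bounded below for all large $t$. By Lemma \ref{lem:ball}, $W$ contains a ball of fixed radius within distance $3$ of the point $te_z$, for all large $t$.

\textit{Step 2:} We find an example which is graphical outside a tube. Let $\mathcal E$ be the set of limits of $\Sigma-t_je_z$ with $t_j\to+\infty$. By Proposition \ref{prop:compact}, it is a non-empty compact set of entire local minimisers, invariant under vertical translation. Each member has a thin cell. Indeed, it misses a limit of the balls from Step 1, and every path starting in this ball and lying in its cell eventually lies in $W-t_je_z$.

The limit $\Theta_\infty=\sup_r\Theta(x,r)$ does not depend on $x\in L$ and is lower semicontinuous on $\mathcal E$. Let $\Sigma^*\in\mathcal E$ minimise it. Then $\Theta_\infty$ is constant on the closure of the set of vertical translates of $\Sigma^*$. For each $\e>0$, the open sets $\{\Theta(0,r)>\Theta_\infty-\e\}$ increase with $r$ and cover this compact set. So for $\Sigma^*$ we have $\Theta(x,r)\to\Theta_\infty$ uniformly in $x\in L$.

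Consider a limit of $(\Sigma^*-x_j)/r_j$ with $x_j\in L$ and $r_j\to\infty$. Its function $\Theta(x,r)$ is constant, so its normal is $\pm e_\theta$ at all regular points, by Proposition \ref{prop:variation}(i). By Taylor's theorem it has no singular points off $L$, and so the convergence is smooth there. Hence, for some $R_0$, the set $\Sigma^*\cap\{\rho\ge R_0\}$ is smooth with $|\nu\cdot e_\theta|\ge0.9$. On this set $(\rho,z)$ is a proper local diffeomorphism to a half-plane. The set is therefore a union of $n\ge0$ graphs $\theta=h_i(\rho,z)$, with
\[
h_1<\dots<h_n<h_1+2\pi,\qquad \rho|\nabla h_i|\le\tfrac12 .
\]

\textit{Step 3:} We show that, for some constants $\theta_i$ and all large $\rho$,
\begin{equation}\label{eq:ends}
|h_i-\theta_i|\le C/\rho,\qquad|\nabla h_i|\le C/\rho^2 .
\end{equation}
The induced metric $d\rho^2+dz^2+\rho^2dh_i^2$ has dilatation at most $\kappa=\sqrt5/2<2$. Reflecting and solving the Beltrami equation, we obtain a conformal coordinate $w$ on the graph, ranging over the upper half-plane. The growth estimate for $\kappa$-quasiconformal maps of the plane gives $\rho\le C(1+|w|)^\kappa$. The graph is minimal, so $\rho e^{i\theta}$ is harmonic in $w$, and it is bounded on the real axis. Subtract the Poisson integral of its boundary values, reflect, and apply Liouville's theorem. This gives $\rho e^{i\theta}=b\operatorname{Im}w+O(1)$, with $b\ne0$ because $\rho$ is unbounded. The first estimate follows. The second is the interior gradient estimate for
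\[
\operatorname{div}\frac{\rho^2\nabla h_i}{\sqrt{1+\rho^2|\nabla h_i|^2}}=0,
\]
an equation which is scale invariant and is uniformly elliptic on discs of radius $\rho/2$.

\textit{Step 4:} We compare $\Sigma^*$ with a cylinder. For large $R$, let $Z_0=\{\rho\le R,\ 0\le z\le R^3\}$. By the coarea formula, some slice $K=\Sigma^*\cap Z_0\cap\{z=z_0\}$ is rectifiable and satisfies
\[
R^3\,\Haus^1(K)\le\int_{\Sigma^*\cap Z_0}\sqrt{1-\nu_z^2}\,d\Haus^2 .
\]
In $Z=\{\rho\le2R,\ 0\le z\le R^3\}$, replace $\Sigma^*$ by the two end discs of $Z$, the vertical cylinder over $K$, and the graphs over $R\le\rho\le2R$ of
\[
(2-\rho/R)\,h_i(\rho,z_0)+(\rho/R-1)\,h_i(\rho,z).
\]
These graphs are ordered as the $h_i$ are. So the complement of the new set in $Z\setminus L$ deformation retracts onto its slice at height $z_0$, with the side $\{\rho=2R\}$ moving within itself. On that slice and that side the set is unchanged, so it is a competitor.

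By \eqref{eq:ends}, the new graphs have area at most $nR^4+CR^2$. The old ones have area at least $nR^4$, and the discs have area $8\pi R^2$. Minimality gives $\int_{\Sigma^*\cap Z_0}\nu_z^2\le CR^2$. Since $Z_0$ contains about $R^{5/2}/2$ disjoint balls of radius $\sqrt R$ centred on $L$, the integral over one of them is at most $CR^{-1/2}$. Translate its centre to the origin and let $R\to\infty$. We obtain a member of $\mathcal E$ with $\nu_z=0$, which by stationarity is invariant under vertical translation. Its thin cell is then a vertical cylinder, and in \eqref{eq:hole} we may take for $\Delta$ an arbitrarily long strip of fixed width. This is a contradiction.
\end{proof}

For the rest of this section we fix a chart. The constants may depend on it, but not on the local minimiser $\Sigma$.

\begin{lemma}\label{lem:escape}
There is an integer $T\ge2$ with the following property. Let $y\in B_2$ lie in a cell of period greater than $T$, with $\rho(y)\le1/(4T)$. Then a $\Sigma$-free path of absolute turning at most $T$ joins $y$ to a point $y'$ with $\rho(y')=2\rho(y)$ and $|y'-y|\le T\rho(y)$.
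\end{lemma}

\begin{proof}
Suppose that $(\Sigma_j,y_j)$ is a counterexample for $T=j$. Rescale about the nearest point of $L$, so that $\rho(y_j)=1$. The rescaled charts converge to the identity up to rigid motions, so $\Sigma_j$ subconverges to an entire local minimiser. By Lemma \ref{lem:ball}, along a further subsequence, one fixed ball lies in the component of $y_j$ in $B(y_j,\frac12)\setminus\Sigma_j$. Let $W$ be the cell of the limit containing this ball. Every path in $W$ is $\Sigma_j$-free for large $j$. So $W$ has infinite period, and it cannot reach $\{\rho=2\}$, since that would provide the required path. This contradicts Proposition \ref{prop:liouville}.
\end{proof}

\begin{proposition}\label{prop:winding}
There is $k_0$ such that every $\Sigma$-free path in $B_1$ of absolute turning at least $2\pi k_0$ lies in a cell of period at most $k_0$.
\end{proposition}

\begin{proof}
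Let $N=N(1/(T+1))$. Let $W$ be a lift of a cell of period $k>(N+1)T$, and suppose that it contains a point of level $0$ over some $y_0\in B_1$. Apply Lemma \ref{lem:escape} repeatedly to obtain $y_0,\dots,y_J$, stopping when $\rho(y_J)>1/(4T)$. For $i\ge1$ we have $|y_i-y_0|\le T\rho(y_i)\le\frac12$. So the points stay in $B_2$, and they lie in $\mathcal N(x,1/(T+1))$, where $x$ is the projection of $y_0$ to $L$.

Lift the resulting path to $W$, and let $0=n_0,n_1,\dots,n_J$ be the levels of the lifted points. Consecutive levels differ by at most $T$. If some $n_i\ge NT$, the levels visit each of the $N+1$ blocks $[jT,(j+1)T)$ with $0\le j\le N$. They then take $N+1$ values modulo $k$, contrary to Lemma \ref{lem:count}. The same holds in the negative direction, so $|n_J|<NT$.

Since $y_J\in\mathcal N(0,1/(8T))$, Lemma \ref{lem:count} shows that there are at most $N'=2NT\cdot N(1/(8T))$ such lifted cells $W$. Let $k_0=\max\{(N+1)T,N'\}$. A lift of a path as in the statement passes through $k_0+1$ consecutive levels. If the period exceeded $k_0$, translating these levels to $0$ would give $k_0+1$ distinct such lifted cells, which is impossible.
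\end{proof}

\section{Proof of main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Fix finitely many charts whose centres cut $\Gamma$ into arcs of length at most $\frac12$. Let $B_R$ contain the charts and all films. Let $M_0$ be $\overline B_R$ with the open $\frac14$-neighbourhood $\mathcal T$ of $\Gamma$ removed, and retract $M$ radially onto $M_0$. The \textbf{size} of a path in $M$ is the least length of a path in $M_0$ homotopic, with fixed ends, to its retraction. Size is subadditive, and a path in a chart with turning $t$ has size at most $C(1+|t|)$. Only finitely many elements of $G$ have size below a given bound, and $M_0$ has finite diameter. It is therefore enough to show that each avoiding group of a film $\Sigma$ is generated by loops of size at most $C$. Here and below, $C$ does not depend on $\Sigma$.

Let $\Pi\subset M$ be the union of $M\setminus\mathcal T$ and the punctured discs $\{z=0,\ 0<\rho\le\frac14\}$ of the charts. The closure of each component of $M\setminus\Pi$ lies in the ball $B_1$ of a chart.

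\textit{Step 1:} We mark at most $C$ points, so that each point of $\Pi\setminus\Sigma$ is joined to a marked point by a path in $M\setminus\Sigma$ of size at most $C$. One point serves the exterior of $B_R$. Cover $M_0$ by finitely many balls $B(y,r)$ with $B(y,2r)\Subset M$. By Lemma \ref{lem:ball}, at most $C$ components of $B(y,2r)\setminus\Sigma$ meet $B(y,r)$, and we mark a point in each. Each disc lies in the region $\mathcal N(0,1)$ of its chart. By Lemma \ref{lem:count}, at most $N(1)$ lifted cells have a point of level $0$ over it, and for each we mark the projection of one such point. Two points of level $0$ in the same lifted cell are joined in it with absolute turning less than $2\pi$.

\textit{Step 2:} Every path $\alpha$ in $M\setminus\Sigma$ with ends in $\Pi$ is homotopic to a concatenation of such paths, each of size at most $C$. Subdivide $\alpha$ so finely that all subpaths of the pieces have size at most $1$. Replace each division point outside $\Pi$ by the two ends of the excursion into $M\setminus\Pi$ which contains it. It remains to treat one excursion $\alpha'$, which lies in the ball $B_1$ of a chart. If its absolute turning is less than $2\pi k_0$, it has bounded size. Otherwise Proposition \ref{prop:winding} provides a $\Sigma$-free loop $\sigma$ in the chart, based at the start of $\alpha'$, with turning $2\pi k$ and $1\le k\le k_0$. Then $\alpha'$ is homotopic to $\sigma^n\cdot(\sigma^{-n}\cdot\alpha')$, and for a suitable $n\in\Z$ both $\sigma$ and $\sigma^{-n}\cdot\alpha'$ have bounded size.

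\textit{Step 3:} We conclude. Let $U$ be a component of $M\setminus\Sigma$ which meets $\Pi$. Form a graph whose vertices are the marked points in $U$, and whose edges are the paths in $U$ between them of size at most $3C$. By Steps 1 and 2, the graph is connected and its loops give the whole avoiding group. It has boundedly many vertices, so a spanning tree provides generators of bounded size.

If $U$ misses $\Pi$, it is a cell contained in the ball $B_1$ of a chart. Applying Proposition \ref{prop:winding} to powers of its loops, we see that its period is infinite or at most $k_0$. So its avoiding group is trivial or is generated by one loop of bounded size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $\mathcal Y$ be the class of covers $Y'$ such that $A\prec Y'$ implies $A\prec Y$ for all finitely generated $A$. It contains $Y$. Choose $Y_j\in\mathcal Y$ and fundamental domains $D_j\subset Y_j$ whose perimeters tend to the infimum $I$ over the whole class. Let $s_j$ be the measurable section with image $D_j$.

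Cover $M$ by countably many balls $B$. Over each, list the sheets $\widetilde B_{i,j}$ of $Y_j$ so that the sets $E_{i,j}=s_j^{-1}(\widetilde B_{i,j})$ have decreasing volume in $i$, padding the list of sets with empty ones if necessary. After passing to a diagonal subsequence, $1_{E_{i,j}}\to1_{E_i}$ almost everywhere for each $B$ and $i$, where $\{E_i\}$ is a Caccioppoli partition of $B$.

Let $Y_\infty$ be the covering space whose points over $y$ are the sequences of points of $Y_j$ over $y$, two sequences being identified if they eventually agree. Its sheets over a ball are the classes of sequences of sheets. The sequence $s=(s_j)$ is a section of $Y_\infty$, defined almost everywhere. Almost everywhere on $E_i$ it lies in the sheet $(\widetilde B_{i,j})_j$. Keep only the countably many components of $Y_\infty$ which contain these sheets. The image of $s$ is then a fundamental domain $D_\infty$, and lower semicontinuity, with a partition of unity, gives $P(D_\infty)\le I$.

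If a finitely generated group fixes a point $(x_j)$ of the fibre of $Y_\infty$, it fixes $x_j$ for large $j$. So $Y_\infty\in\mathcal Y$, and $D_\infty$ minimises perimeter in $Y_\infty$. By Lemma \ref{lem:dict}(iii), $\Sigma(D_\infty)$ is a film of $Y_\infty$ of area $I/2$. Its avoiding groups are finitely generated by Theorem \ref{thm:finite}, so it spans in $Y$. Lemma \ref{lem:dict}(ii) now gives a fundamental domain in $Y$ of perimeter at most $I$, which must be a minimiser. The other assertions follow from Lemmas \ref{lem:dict}(iii) and \ref{lem:basic}, since the empty set spans only if $Y$ has a component of degree one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
If two covers have the same type, the films of each span in the other, by Theorem \ref{thm:finite}. Both have films, so their least areas and their films coincide. For the last claim, take each $A\in\A$ which is conjugate into $H$, choose one conjugate of it in $H$, and let $H_0$ be generated by these.
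\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HP}]
Let $Y$ be the disjoint union of the covers $\widetilde M(A)$ with $A$ finitely generated and disjoint from $\mathcal C$. A set spanning in $Y$ meets every loop in $\mathcal C$. Conversely, let $\Sigma$ have finite area and meet all these loops. It spans in the disjoint union $Y'$ of the covers associated with its avoiding groups. Every film of $Y'$ spans in $Y$ by Theorem \ref{thm:finite}, so $\Haus^2(\Sigma)\ge a(Y')\ge a(Y)$. If equality holds and $\Sigma$ is reduced, it is a film of $Y'$ and hence of $Y$.
\end{proof}

The counterexamples come from the next lemma. We identify the groups of isotopic links by an isotopy.

\begin{lemma}\label{lem:realise}
Let $H\le H^+\le G$ be finitely generated and let $\e>0$. After an isotopy of $\Gamma$:
\begin{enumerate}
\item[(i)] $a(Y)<\e$ whenever $H^+\prec Y$;
\item[(ii)] $a(Y)\ge1$ whenever $H^+\not\prec Y$;
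\item[(iii)] every film of $\widetilde M(H)$ has an avoiding group containing a conjugate of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_m$ generate $H$ and $g_1,\dots,g_n$ generate $H^+$. A vertical line in $M$, closed up outside a large ball, defines an element of $G$. Represent the $g_i$ in this way by disjoint embedded curves in $M$ which agree with vertical lines outside a compact set. Ambient isotopies and finitely many crossing changes among these curves make them vertical lines. Each crossing change takes place near an arc, which by general position misses the link, so it does not alter the elements represented. We may thus assume that $g_i$ is represented by every vertical line over an open disc $O_i$, where the $O_i$ have disjoint closures missing the projection of $\Gamma$.

For $k=m,n$, let $V_k$ be a large closed ball with the cylinders over $O_1,\dots,O_k$ removed. Let $\Sigma_k$ be the union of $\partial V_k$ and the part in $V_k$ of a cone over $\Gamma$. The avoiding groups of $\Sigma_k$ are trivial, except for the exterior one, which is $\langle g_1,\dots,g_k\rangle$. Now apply the orientation preserving diffeomorphism
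\[
(y_1,y_2,z)\mapsto\Big(\int_0^{y_1}J(t,y_2)\,dt,\ y_2,\ \eta z\Big),
\]
where $J>0$ is smooth and constant outside the discs. It preserves vertical lines and turns $O_i$ into a region of area $\int_{O_i}J$. As $\eta\to0$, the area of the image of $\Sigma_k$ tends to $I_k=\int_{\Sigma_k}J|\nu_z|$, which does not involve the values of $J$ on $O_1,\dots,O_k$. Choose the constant value of $J$ so that $I_n<\e$. Then arrange $\int_{O_i}J\ge1$ for $i>m$, then $\int_{O_i}J>I_m+1$ for $i\le m$, and finally take $\eta$ small.

The image of $\Sigma_n$ gives (i). A film of area less than $\int_{O_i}J$ misses some vertical line over the image of $O_i$, so its exterior avoiding group contains $g_i$. This gives (ii). It also gives (iii), since the image of $\Sigma_m$ shows that $a(H)<I_m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
(i) By Corollary \ref{cor:types}, we may assume that $H$ is finitely generated. For each $A\in\A$ which is not conjugate into $H$, Proposition \ref{prop:group} gives a subgroup of finite index containing $H$ into which $A$ is not conjugate. Let $H'$ be the intersection of these subgroups. Then $\widetilde M(H')$ has the same type as $\widetilde M(H)$.

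(ii) The group of a compact orientable irreducible $3$-manifold with toroidal boundary is subgroup separable only if the manifold is geometric \cite{Sun}; the first knot examples are due to Niblo and Wise \cite{NW}. A satellite knot exterior is not geometric. So there are a finitely generated $H\le G$ and an element $g\notin H$ which lies in every finite index subgroup containing $H$. Let $H^+=\langle H,g\rangle$. A finitely generated subgroup of a $3$-manifold group is never conjugate to a proper subgroup of itself \cite{But}, so $H^+$ is not conjugate into $H$.

Apply Lemma \ref{lem:realise} with $\e=1$, and let $\Sigma$ be a film of $\widetilde M(H)$. It has area at least $1$. If it spans in a finite cover $Y$, then $H\prec Y$. Hence $H^+\prec Y$ and $a(Y)<1$, so $\Sigma$ is not a film of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
The group $G$ contains the non-abelian free group of a minimal genus Seifert surface, so it is not virtually polycyclic. By \cite[Theorem 5.6]{MO}, either $G$ or its quotient by an infinite cyclic normal subgroup is then acylindrically hyperbolic. Let $B$ be the free product of two copies of Higman's group \cite{Hig}. It is finitely presented and acylindrically hyperbolic, and has no non-trivial finite quotient. Any two finitely generated acylindrically hyperbolic groups have an infinite common quotient \cite{Hul}, so $G$ and $B$ have one, say $Q$.

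Impose on $G*B$ finitely many relations, valid in $Q$, which express the generators of each factor in terms of the other. The result is a non-trivial finitely presented group $P$ which is a quotient of both $G$ and $B$. The kernel $N$ of $G\to P$ is therefore proper, and is the normal closure of a finitely generated subgroup $H$. Apply Lemma \ref{lem:realise} with $H^+=H$. Then $a(N)<\e$. If $N'$ is normal of finite index and $a(N')<1$, then $N'$ contains $H$ and hence $N$. So $G/N'$ is a finite quotient of $B$, and $N'=G$.
\end{proof}

\appendix
\section{Conjugacy into subgroups of link groups}

The property below was introduced by Bogopolski and Grunewald \cite{BG}. Chagas and Zalesskii \cite{CZ} proved it for limit groups, and proved the analogous statement about conjugacy of two subgroups for hyperbolic $3$-manifold groups. Our proof follows their use of retractions and centralisers.

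\begin{proposition}\label{prop:group}
Let $G$ be the group of an unknot, a torus knot or a hyperbolic link, and let $A,H\le G$ be finitely generated. If $A$ is conjugate into every finite index subgroup containing $H$, then $A$ is conjugate into $H$.
\end{proposition}

\begin{proof}
The cases $G=\Z$ and $A=1$ are clear. Bars denote closures in profinite completions. By compactness, $\gamma A\gamma^{-1}\le\overline H$ for some $\gamma\in\widehat G$. If $G_0\ge H$ has finite index, then $\widehat G=\overline{G_0}\,G$. So after conjugating $A$ we may assume $\gamma\in\overline{G_0}$, and then $A\le G_0$. We may therefore replace $G$ by any such $G_0$.

\textit{Case 1: hyperbolic links.} By the tameness and covering theorems and the work of Wise and Agol, either $H$ is a retract of a finite index subgroup, or it has a subgroup $F$ of index at most two which is the fibre group of a finite cover; see \cite[Chapters 4 and 5]{AFW}. In the second case replace $G$ by the normaliser of $F$. Then $G/F$ is virtually cyclic, hence conjugacy separable, and the images of $H$ and $A$ in it have order at most two. The claim follows.

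In the first case we may assume that there is a retraction $r:G\to H$, which extends to $\widehat G$. With $\delta=r(\gamma)^{-1}\gamma$ we have $\delta x\delta^{-1}=r(x)$ for all $x\in A$. It suffices to show that conjugation by $\delta$ agrees on $A$ with conjugation by an element of $G$. For this purpose we may multiply $\delta$ on the left by elements of $G$.

Fix $x\in A\setminus\{1\}$, and let $C$ be its centraliser in $G$, which is abelian. By \cite{HWZ}, $G$ and its finite index subgroups are conjugacy separable, and the double cosets $CbC$ are profinitely closed. So we may assume that $\delta$ centralises $x$, and then $\delta\in\overline C$ by \cite[Proposition 3.2]{Min}. If $A\le C$, we are done.

Otherwise $A$ is a non-elementary Kleinian group. Conjugation by $\delta$ sends each element of $A$ to a $G$-conjugate, so it preserves traces in a lift of $G$ to $\mathrm{SL}_2(\mathbb C)$. Hence it agrees on $A$ with conjugation by some $t\in\mathrm{PSL}_2(\mathbb C)$, which centralises $x$. For $b\in A\setminus C$, the element $tbt^{-1}=\delta b\delta^{-1}$ lies in $G\cap\overline{CbC}$, so it equals $c_1bc_2$ with $c_1,c_2\in C$. Thus $b^{-1}(c_1^{-1}t)b=c_2t$. Every non-trivial isometry centralising $x$ has the same fixed points at infinity as $x$. If $t\ne c_1$, then $b$ preserves this set of fixed points, which forces $b\in C$ because $G$ is discrete and torsion-free. So $t=c_1\in G$.

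\textit{Case 2: torus knots.} Let $\pi:G\to\Z_p*\Z_q$ be the quotient by the centre $Z$. The group $\pi(H)$ is a free factor of a finite index subgroup $P$ \cite{Bur}, and we replace $G$ by $\pi^{-1}(P)$. Seifert fibred groups are subgroup separable \cite{Sco}, so it suffices to conjugate $A$ into $\overline H$ by an element of $G$. This is clear if $A\le Z$.

Otherwise take $u\in\pi(A)\setminus\{1\}$. As in Case 1, $u$ is conjugate in $\widehat P$ to its image under the retraction $P\to\pi(H)$. Free products of cyclic groups are conjugacy separable, so after conjugating $A$ we may assume $u\in\pi(H)$. A factor of a free profinite product is malnormal \cite[Theorem 9.1.12]{RZ}. Hence $\pi(\gamma)\in\overline{\pi(H)}$, so $\gamma\in\overline H\,\overline Z$ and $A\le\overline H$.
\end{proof}

\end{document}
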